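\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\def\CC{{\mathcal C}}
\def\CP{{\mathcal P}}
\def\CR{{\mathcal R}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Projectivity of simple correspondence functors]
{Projectivity of simple correspondence functors: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc and Th\'evenaz have classified the representations of the category of
finite sets and correspondences which are both simple and projective. We give a
short and elementary proof of their theorem, starting from the definition of
the simple functors. The same argument decides which fundamental functors are
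projective over a commutative ring.
\end{abstract}

\maketitle

%%%%%%%% Section

\section{Introduction}

\noindent
Correspondence functors are the linear representations of the category of
finite sets and correspondences. Over a field~$k$, the simple ones were
classified by Bouc and Th\'evenaz in~\cite{BT2}. They are the functors
$S_{E,R,V}$, where $(E,R)$ is a finite poset and $V$ is a simple
$k\Aut(E,R)$-module. The purpose of this paper is to simplify the proof of the
main result of~\cite{BT5}, in which the same authors find the projective
functors in this list.

Their answer involves {\em pole posets}, that is, ordinal sums of antichains
with one or two elements (see Section~\ref{Section-pole}).

\begin{theorem}[Bouc--Th\'evenaz] \label{main}
For a field~$k$, a finite poset $(E,R)$, and a simple $k\Aut(E,R)$-module~$V$,
each of the following statements implies the other two.
\begin{enumerate}
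\item The functor $S_{E,R,V}$ is projective.
\item $(E,R)$ is a pole poset and $V$ is projective over $k\Aut(E,R)$.
\item $R$ is a total order, or $(E,R)$ is a pole poset and
$\operatorname{char}(k)\neq2$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in~\cite{BT5} (we refer
throughout to the arXiv version), the projectivity for total orders going back
to Corollary~11.11 in~\cite{BT3}. That proof rests on three substantial results
about functors: the embedding of the fundamental functor $\mathbb S_{E,R}$ in a
functor associated with a lattice (Theorem~9.5 in~\cite{BT3}), the injectivity
of finitely generated projective functors (Theorem~10.6 in~\cite{BT2}), and the
isomorphism $S_{E,R,V}\cong\mathbb S_{E,R}\otimes_{k\Aut(E,R)}V$ of~\cite{BT4}.
It also uses the structure of the algebra of permuted orders (Theorem~7.5
in~\cite{BT1}).

None of these results is needed here. From the theory, we quote only the
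construction of $S_{E,R,V}$, including the description of the module from which
it is built. Our one tool is the following observation: if $P$ is minimal among
the correspondences occurring in a linear combination~$u$, then the transposed
complement of~$P$ does not annihilate~$u$ (Lemma~\ref{minimal}). We apply it
three times. In Section~\ref{Section-functors}, it reduces the problem to the
evaluation at~$E$. In Section~\ref{Section-simple}, it shows first that the
condition on the poset is necessary, and then that it is sufficient. The
analogous theorem for $\mathbb S_{E,R}$ follows at no extra cost
(Section~\ref{Section-fundamental}).

Several ingredients are due to Bouc and Th\'evenaz, although we prove them
again. Lemma~\ref{minimal} is the triangularity property behind the
self-duality of representable functors in~\cite{BT2}. The alternating
sum~$\delta$ used for sufficiency, and the fact that a single one of its terms
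matters, come from~\cite{BT3} and~\cite{BT5}. The simplification lies in the
argument for necessity (Proposition~\ref{necessary}), in the direct
verification of the main property of~$\delta$, and in working with modules
instead of functors.

%%%%%%%% Section

\section{Pole posets and invariant relations} \label{Section-pole}

\noindent
We start with notation. For finite sets $X$ and~$Y$, let $\CC(Y,X)$ be the set
of subsets of $Y\times X$, called {\em correspondences}, or {\em relations}
on~$X$ when $Y=X$. The product $PQ$ of $P\in\CC(Z,Y)$ and $Q\in\CC(Y,X)$
consists of the pairs $(z,x)$ such that $(z,y)\in P$ and $(y,x)\in Q$ for
some~$y$. The transposed complement of $Q\in\CC(Y,X)$ is
$$Q^\perp:=\{(x,y)\in X\times Y\mid (y,x)\notin Q\}\;,$$
and clearly $Q^{\perp\perp}=Q$.

We fix a finite poset $(E,R)$ for the rest of the paper and write $x\leq y$ for
$(x,y)\in R$. For $A\subseteq E$, put $\Delta_A=\{(a,a)\mid a\in A\}$. We
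identify an element $\sigma$ of the symmetric group~$\Sigma_E$ with the
relation $\{(\sigma(x),x)\mid x\in E\}$. The group $G:=\Aut(E,R)$ then consists
of the permutations which commute with~$R$, and for $g\in G$ we have
\begin{equation} \label{formulas}
R^\perp=\{(x,y)\mid y\not\leq x\}\;,\qquad
gR=\{(x,y)\mid x\leq g(y)\}\;,\qquad
(gR)^\perp=R^\perp g^{-1}\;.
\end{equation}

Call a relation $Q$ on~$E$ {\em invariant} if $RQR=Q$. This amounts to the
implication
$$x'\leq x\,,\quad (x,y)\in Q\,,\quad y\leq y'
\quad\Longrightarrow\quad (x',y')\in Q\;.$$
In that case $RQ=Q=QR$, and $Q^\perp$ is also invariant, by contraposition. For
example, $R-\Delta_A$ is invariant for every $A\subseteq E$, because
$x'\leq x\leq y\leq y'$ gives $x'<y'$ unless the four elements are equal. Hence
$(R-\Delta_A)^\perp=R^\perp\cup\Delta_A$ is invariant.

The poset $(E,R)$ is a {\em pole poset} if $E$ has a partition into
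{\em levels} $L_1,\ldots,L_r$ of cardinality 1 or~2, with $r\geq 0$, such that,
for $x\in L_i$ and $y\in L_j$, we have $x<y$ if and only if $i<j$. We then
write $E_1$ for the union of the levels of cardinality~1, and $\tau\in G$ for
the permutation which fixes $E_1$ pointwise and exchanges the two elements of
each remaining level. The automorphisms of a pole poset are the permutations
preserving every level. Thus $G$ is a 2-group, and it is trivial exactly when
$R$ is a total order.

The next lemma is contained in Proposition~2.2 and the proof of Theorem~4.5
in~\cite{BT5}. Since we only need automorphisms, rather than arbitrary
permutations, the induction used there can be avoided.

\begin{lemma} \label{pole} \leavevmode
\begin{enumerate}
\item If $R^\perp\subseteq gR$ for some $g\in G$, then $(E,R)$ is a pole poset
and $g=\tau$.
\item If $(E,R)$ is a pole poset, then $\tau R$ is the disjoint union of
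$R^\perp$ and~$\Delta_{E_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ and $y$ be incomparable. By~(\ref{formulas}), we have $x\leq g(y)$
and $y\leq g(x)$, hence $x\leq g(y)\leq g^2(x)$. As $x$ and $g^2(x)$ have the
same height, this forces $x=g(y)$. So each $y$ is incomparable to at most one
element. Therefore $E$ is partitioned into singletons and incomparable pairs,
elements of distinct parts being comparable. By transitivity, an element
outside such a pair lies either above both of its members or below both. Hence
the parts are totally ordered and form the levels of a pole poset. We have seen
that $g$ exchanges the members of each pair, so $g=\tau$.

\medskip\noindent
(b) If $x$ and $y$ lie in different levels, each of the conditions
$x\leq\tau(y)$ and $y\not\leq x$ means that $x<y$. If they lie in the same
level, the first means that $x=\tau(y)$ and the second that $x=\tau(y)\neq y$.
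Now apply~(\ref{formulas}).
\end{proof}

%%%%%%%% Section

\section{Correspondence functors and their evaluations}
\label{Section-functors}

\noindent
From now on, $k$ is a nonzero commutative ring. Let $k\CC(Y,X)$ be the free
$k$-module on~$\CC(Y,X)$. The {\em support} of one of its elements is the set
of correspondences having a nonzero coefficient. These modules are the morphism
sets of a $k$-linear category~$k\CC$, and {\em correspondence functors} are the
$k$-linear functors from $k\CC$ to $k$-modules. By Yoneda's lemma, $k\CC(-,E)$
is a projective functor. We write $\CR_E=k\CC(E,E)$.

For an $\CR_E$-module~$M$, let $S_{E,M}$ be the quotient of
$k\CC(-,E)\otimes_{\CR_E}M$ by its largest subfunctor vanishing at~$E$. By
construction, $S_{E,M}(E)=M$ and this evaluation generates~$S_{E,M}$.

The functors we are concerned with are built from the {\em fundamental module}
$\CP_Ef_R$, which we abbreviate to~$W$, writing also $f=f_R$. The following
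description can serve as its definition. It comes from Corollary~7.3 and
Proposition~8.5 in~\cite{BT1}, see also Section~4 of~\cite{BT2}.

\begin{proposition} \label{module} \leavevmode
\begin{enumerate}
\item $W$ is an $(\CR_E,kG)$-bimodule with $k$-basis
$\{\sigma f\mid\sigma\in\Sigma_E\}$, and $fg=gf$ for all $g\in G$.
\item Let $Q$ be a relation on~$E$. If $\sigma\subseteq Q\subseteq\sigma R$ for
some $\sigma\in\Sigma_E$, then $\sigma$ is unique and $Qf=\sigma f$. Otherwise
$Qf=0$.
\end{enumerate}
\end{proposition}

In particular $W=\CR_Ef$ and $Rf=f$. Given a $kG$-module~$V$, the definitions
of~\cite{BT2,BT3} read
$$T_{R,V}:=W\otimes_{kG}V\;,\qquad S_{E,R,V}:=S_{E,T_{R,V}}\;,\qquad
\mathbb S_{E,R}:=S_{E,W}\;.$$

We now come to our tool. Let $\lambda:\CR_E\to k$ be the linear form taking the
value~1 on the relations disjoint from~$\Delta_E$ and 0 on all the others. For
$P\in\CC(E,X)$ and $Q\in\CC(X,E)$, the product $PQ$ meets $\Delta_E$ precisely
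when some $(e,x)\in P$ satisfies $(x,e)\in Q$. Therefore
\begin{equation} \label{pairing}
\lambda(PQ)=1\iff P\subseteq Q^\perp\iff Q\subseteq P^\perp\;.
\end{equation}
The next two results are variants of facts about projective functors and
duality in Section~10 of~\cite{BT2}. We prove them directly.

\begin{lemma} \label{minimal}
Let $0\neq u\in k\CC(X,E)$ and let $P$ be minimal under inclusion in the
support of~$u$. Then $\lambda(P^\perp u)\neq0$, and in particular
$P^\perp u\neq0$.
\end{lemma}

\begin{proof}
By~(\ref{pairing}), $\lambda(P^\perp Q)$ is 1 if $Q\subseteq P$ and 0
otherwise. By minimality, $\lambda(P^\perp u)$ is therefore the coefficient
of~$P$ in~$u$.
\end{proof}

\begin{proposition} \label{reduction}
Let $M$ be an $\CR_E$-module generated by one element~$m$. The functor
$S_{E,M}$ is projective if and only if the module $M$ is projective.
\end{proposition}

\begin{proof}
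The morphism $p:k\CC(-,E)\to S_{E,M}$ given by $u\mapsto um$ is surjective. If
$S_{E,M}$ is projective, then $p$ splits, hence so does its evaluation
$p_E:\CR_E\to M$, and $M$ is projective.

Conversely, let $s:M\to\CR_E$ be an $\CR_E$-linear section of~$p_E$ and put
$e=s(m)$. Then $em=m$ and $e^2=s(em)=e$. So $k\CC(-,E)e$ is a projective
functor, which $p$ maps onto~$S_{E,M}$. Suppose that $u\in k\CC(X,E)e$
satisfies $um=0$. For every $Q\in\CC(E,X)$, the element $Qu$ lies in~$\CR_E$,
whence
$$Qu=Que=Qu\,s(m)=s(Qum)=0\;.$$
By Lemma~\ref{minimal}, $u=0$. Thus $p$ restricts to an isomorphism
$k\CC(-,E)e\cong S_{E,M}$.
\end{proof}

%%%%%%%% Section

\section{Projectivity of simple functors} \label{Section-simple}

\noindent
In view of Proposition~\ref{reduction}, it remains to study the left
$\CR_E$-module $W$ and its quotients. We first identify the invariant relations
which do not annihilate~$f$, as in Lemma~4.2 of~\cite{BT5}.

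\begin{lemma} \label{invariant}
If $Q$ is an invariant relation and $Qf\neq0$, then $Q=gR$ for some $g\in G$.
\end{lemma}

\begin{proof}
By Proposition~\ref{module}, $g\subseteq Q\subseteq gR$ for some
$g\in\Sigma_E$. Then $Rg\subseteq RQ=Q\subseteq gR$. Both $Rg$ and $gR$ have
cardinality~$|R|$, so $Rg=Q=gR$.
\end{proof}

\begin{proposition} \label{necessary}
If the $\CR_E$-module $W$ has a nonzero projective quotient~$M$, then $(E,R)$
is a pole poset.
\end{proposition}

\begin{proof}
Let $m$ be the image of~$f$ in~$M$, so that $M=\CR_Em$ and $Rm=m$. Choose an
$\CR_E$-linear section $s$ of the map $\CR_E\to M$, $a\mapsto am$, and put
$u=s(m)R$. Then $um=m\neq0$. Moreover $u=RuR$, so every relation in the support
of~$u$ is invariant.

Since $um\neq0$, some $Q$ in the support of~$u$ satisfies $Qm\neq0$, hence
$Qf\neq0$. Choose $P\subseteq Q$ minimal in the support of~$u$. By
Lemma~\ref{minimal},
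$$0\neq P^\perp u=s(P^\perp m)R\;,$$
so $P^\perp m\neq0$, hence $P^\perp f\neq0$. Applying Lemma~\ref{invariant} to
the invariant relations $Q$ and~$P^\perp$, we get $Q=gR$ and $P^\perp=hR$ with
$g,h\in G$. By~(\ref{formulas}), the inclusion $P\subseteq Q$ becomes
$R^\perp h^{-1}\subseteq gR$, that is, $R^\perp\subseteq ghR$. We conclude by
Lemma~\ref{pole}.
\end{proof}

For the converse, we borrow from Section~4 of~\cite{BT5} the element
$$\delta:=\sum_{A\subseteq E}(-1)^{|A|}\,(R^\perp\cup\Delta_A)\in\CR_E\;.$$
The map $\varphi$ constructed below is the evaluation at~$E$ of the embedding
which is obtained there from Theorem~9.5 in~\cite{BT3}.

\begin{proposition} \label{sufficient}
If $(E,R)$ is a pole poset, then $W$ is a projective $\CR_E$-module.
\end{proposition}

\begin{proof}
Let $Q$ be a relation on~$E$. By~(\ref{pairing}), $\lambda(Q\delta)$ is the sum
of the signs $(-1)^{|A|}$ over the subsets $A$ such that
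$Q\subseteq R-\Delta_A$. There is no such $A$ unless $Q\subseteq R$, in which
case $A$ runs through all subsets of $\{x\in E\mid(x,x)\notin Q\}$. Hence
$\lambda(Q\delta)$ is 1 if $\Delta_E\subseteq Q\subseteq R$ and 0 otherwise.
Comparing with Proposition~\ref{module}, we see that, for every $a\in\CR_E$,
$$\lambda(a\delta)\ \text{ is the coefficient of the basis element $f$ in }
af\;.$$
So if $af=0$, then $\lambda(Qa\delta)=0$ for every relation~$Q$, and
$a\delta=0$ by Lemma~\ref{minimal}. This yields a well-defined homomorphism of
$\CR_E$-modules
$$\varphi:W\longrightarrow\CR_E\;,\qquad af\mapsto a\delta\;.$$

Next we compute $\delta f$. If $(R^\perp\cup\Delta_A)f\neq0$, then the
invariant relation $R^\perp\cup\Delta_A$ is equal to $gR$ for some $g\in G$, by
Lemma~\ref{invariant}. Lemma~\ref{pole} gives $g=\tau$ and then $A=E_1$.
Therefore
$$\delta f=(-1)^{|E_1|}(R^\perp\cup\Delta_{E_1})f=(-1)^{|E_1|}\tau Rf
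=(-1)^{|E_1|}\tau f\;.$$
It follows that the composite of $\varphi$ with the map $\CR_E\to W$,
$a\mapsto af$, sends each basis element $\sigma f$ to
$(-1)^{|E_1|}\sigma\tau f$. This composite is bijective, so $W$ is isomorphic
to a direct summand of~$\CR_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $k$ is a field and $V$ is a simple $kG$-module. Let $T=W\otimes_{kG}V$ and
choose $0\neq v\in V$. Since $v$ generates~$V$, the homomorphism
$$\pi:W\longrightarrow T\;,\qquad w\mapsto w\otimes v$$
is surjective, and $T$ is generated by $f\otimes v$. By
Proposition~\ref{reduction}, statement~(a) means that $T$ is a projective
$\CR_E$-module.

By Proposition~\ref{module}, we have $W\cong k\Sigma_E=kG\oplus k(\Sigma_E-G)$
as $(kG,kG)$-bimodules. Hence, on restriction to the subalgebra $kG$
of~$\CR_E$, the module $W$ is free and $T$ has a direct summand isomorphic
to~$V$. In particular $T\neq0$.

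\medskip\noindent
(a) $\Rightarrow$ (b). As $T$ is a nonzero projective quotient of~$W$,
Proposition~\ref{necessary} shows that $(E,R)$ is a pole poset. Moreover $\pi$
splits. So $V$ is a direct summand of the free $kG$-module~$W$, and it is
projective.

\medskip\noindent
(b) $\Rightarrow$ (a). Being cyclic and projective, $V$ is a direct summand
of~$kG$. Hence $T$ is a direct summand of $W\otimes_{kG}kG\cong W$, which is
projective by Proposition~\ref{sufficient}.

\medskip\noindent
(b) $\Leftrightarrow$ (c). Under either assumption, $(E,R)$ is a pole poset, so
$G$ is a 2-group. If $R$ is a total order or if $\operatorname{char}(k)\neq2$,
then $|G|$ is invertible in~$k$ and $V$ is projective by Maschke's theorem.
Otherwise $G\neq1$ and $\operatorname{char}(k)=2$. Then $kG$ is a local algebra
of dimension greater than~1, and its only simple module~$k$ is not projective.
\end{proof}

%%%%%%%% Section

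\section{The case of fundamental functors} \label{Section-fundamental}

\noindent
The propositions above do not require $k$ to be a field. We therefore also
recover Theorem~5.1 in~\cite{BT5}, without the change of base ring used there,
which depends on the bases of $\mathbb S_{E,R}(X)$ constructed in~\cite{BT4}.

\begin{theorem}[Bouc--Th\'evenaz]
Over any nonzero commutative ring, the finite posets $(E,R)$ for which
$\mathbb S_{E,R}$ is projective are exactly the pole posets.
\end{theorem}

\begin{proof}
By Proposition~\ref{reduction}, $\mathbb S_{E,R}=S_{E,W}$ is projective if and
only if $W$ is. Since $W\neq0$, the result follows from
Propositions~\ref{necessary} and~\ref{sufficient}.
\end{proof}

\end{document}
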